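\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs,booktabs,enumitem}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\MM}{\mathscr M}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
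\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em,itemsep=2pt}
\title[Quadric and hyperplane sections of Grassmannians]{K\"ahler--Einstein metrics on quadric and\\ hyperplane sections of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that a general quadric section of the Grassmannian $\Gr(r,N)$ is K-stable whenever $2\le r\le N-2$, and hence carries a K\"ahler--Einstein metric. So does the double cover of the Grassmannian branched along it. We also prove that a general hyperplane section is K-stable when $r$ and $N$ are even and $4\le r\le N-4$. Both results come from one singular hypersurface, the locus of subspaces on which a symmetric or alternating form degenerates, which we show to be K-polystable.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
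The ground field is $\CC$. We study the existence of K\"ahler--Einstein metrics on Fano hypersurfaces in Grassmannians. By \cite{CDS,Tian}, a K-polystable Fano manifold carries such a metric, so the problem can be treated algebraically.

\begin{definition}
Let $\Gr(r,N)$ be the Grassmannian of $r$-dimensional subspaces of $\CC^N$, and let $\OO(1)$ be its Pl\"ucker line bundle. A \emph{hypersurface of degree $d$} in $\Gr(r,N)$ is an element of $|\OO(d)|$. For $d=1$ and $d=2$, we call it a \emph{hyperplane section} and a \emph{quadric section}, respectively.
\end{definition}

A smooth hypersurface of degree $d<N$ is a Fano manifold of dimension $r(N-r)-1$ with anticanonical bundle $\OO(N-d)$. Our main result settles the problem for the general hypersurface of degree two.

\begin{theorem}\label{thm:quadric}
Let $2\le r\le N-2$. Then a general quadric section of $\Gr(r,N)$ is K-stable. In particular, it carries a K\"ahler--Einstein metric.
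\end{theorem}

For $r=1$ and $r=N-1$, a smooth quadric section is homogeneous. Thus a general quadric section of any Grassmannian of dimension at least two is K\"ahler--Einstein.

To our knowledge, Theorem~\ref{thm:quadric} was known for two Grassmannians. Quadric sections of $\Gr(2,4)$ are intersections of two quadrics in $\PP^5$, which were treated by Arezzo, Ghigi, and Pirola \cite{AGP}. Quadric sections of $\Gr(2,5)\simeq\Gr(3,5)$ are Gushel--Mukai fivefolds, and Liu and Wang proved that general Gushel--Mukai varieties of dimensions four, five, and six are K-stable \cite{LW}. Futaki invariants of complete intersections in Grassmannians were studied by Arezzo and Della Vedova \cite{ADV}. The survey \cite{XZ} discusses the corresponding problems for complete intersections in projective space and for Gushel--Mukai varieties.

In degree one, the answer depends on the Grassmannian. A smooth hyperplane section of $\Gr(2,N)$ is homogeneous when $N$ is even, whereas Fujita showed that a smooth hyperplane section of $\Gr(2,5)$ is not K-semistable \cite{Fujita}.

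\begin{theorem}\label{thm:hyperplane}
Let $r$ and $N$ be even, with $4\le r\le N-4$. Then a general hyperplane section of $\Gr(r,N)$ is K-stable. In particular, it carries a K\"ahler--Einstein metric.
\end{theorem}

We deduce both theorems from a statement about an explicit singular hypersurface. Let $\omega$ be a nondegenerate bilinear form on $\CC^N$ that is symmetric or alternating. In the alternating case, assume that $r$ is even. The \emph{discriminant hypersurface} is
\begin{equation}\label{eq:D}
 D=\{U\in\Gr(r,N)\colon \omega|_U\text{ is degenerate}\}.
\end{equation}
It is a quadric section in the symmetric case and a hyperplane section in the alternating case.

\begin{theorem}\label{thm:discriminant}
Suppose that $2\le r\le N/2$ in the symmetric case and that $4\le r\le N/2$ in the alternating case. Then $D$ is a K-polystable Fano variety with canonical Gorenstein singularities.
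\end{theorem}

The variety $D$ is spherical under the isometry group of $\omega$. Delcroix reduced K-polystability of spherical Fano varieties to a condition on a weighted barycenter \cite{Delcroix}. We verify a condition of this kind for all $r$ and $N$ at once, and we derive it directly from the valuative criterion.

A Gushel--Mukai sixfold is a double cover of $\Gr(2,5)$ branched along a quadric section. The result of \cite{LW} on these sixfolds also has an analogue for every Grassmannian.

\begin{corollary}\label{cor:cover}
Let $2\le r\le N-2$. Then the double cover of $\Gr(r,N)$ branched along a general quadric section carries a K\"ahler--Einstein metric.
\end{corollary}

These results do not settle the problem for all Fano hypersurfaces in Grassmannians. We do not treat special smooth members or the remaining hyperplane sections, and we leave the following question open.

\begin{question}
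Let $2\le r\le N-2$ and $3\le d<N$. Is a general hypersurface of degree $d$ in $\Gr(r,N)$ K-stable?
\end{question}

\subsection*{Idea of the proof}

\emph{The discriminant hypersurface.}
Let $G$ be the isometry group of $\omega$. By Zhuang's criterion, it suffices to compare the log discrepancy $A_D(v)$ with the expected vanishing order $S_{-K_D}(v)$ for $G$-invariant divisorial valuations $v$. Blowing up the loci on which the corank of $\omega$ jumps gives a log resolution of $D$ and a lower bound for $A_D(v)$, see Lemma~\ref{lem:resolution}. The graded pieces of the section ring of $D$ are multiplicity-free $G$-modules, whose highest weight vectors are products of bordered determinants or Pfaffians. We bound their vanishing orders in Lemma~\ref{lem:order}. This bounds $S_{-K_D}(v)$ from above by first moments of a measure of Selberg type, see Proposition~\ref{prop:S}. One integration by parts then gives the required strict inequality, see Proposition~\ref{prop:integral}.

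\emph{Passage to a general hypersurface.}
Bott's theorem shows that every small deformation of $D$ is again a hypersurface in the Grassmannian. Hence the K-polystable degeneration of a general hypersurface $X$ is a hypersurface as well. Geometric invariant theory forces this degeneration to be isomorphic to $X$, see Proposition~\ref{prop:deformation}. Such comparisons of K-moduli with GIT quotients are standard, see for example \cite{OSS}.

\section{Preliminaries}\label{sec:prelim}
In this section, we fix notation and state the results that we use from K-stability, invariant theory, and the cohomology of Grassmannians. A Fano variety is a normal projective variety with klt singularities and ample anticanonical class.

\subsection{K-stability}
Let $X$ be a Fano variety and let $v=\ord_E$ for a prime divisor $E$ over $X$. Write $A_X(v)$ for the log discrepancy of $v$. For an ample line bundle $L$, choose a basis of $H^0(X,kL)$ compatible with the filtration defined by $v$, and put
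\[
 S_L(v)=\lim_{k\to\infty}\frac{1}{k\,h^0(X,kL)}\sum_{f\text{ in the basis}}v(f).
\]
The limit exists and is homogeneous of degree one in $L$, see \cite{BJ}. The following is the equivariant form of the valuative criterion of Fujita and Li.

\begin{theorem}[{\cite[Corollary~4.14]{Zhuang}}]\label{thm:zhuang}
Let a reductive group $G$, not necessarily connected, act on a Fano variety $X$. Suppose that $A_X(\ord_E)>S_{-K_X}(\ord_E)$ for every $G$-invariant prime divisor $E$ over $X$. Then $X$ is K-polystable.
\end{theorem}

A K-polystable Fano variety with finite automorphism group is K-stable. If $X$ is K-semistable, then $A_X(v)\ge S_{-K_X}(v)$ for every $v$. If $X$ is K-stable, then $A_X(v)\ge\delta\,S_{-K_X}(v)$ for every $v$, with a constant $\delta>1$ \cite{LXZ}.

\subsection{K-moduli}
\begin{theorem}[{\cite{ABHX,BLX,Xu}}]\label{thm:moduli}
K-semistability is an open condition in $\QQ$-Gorenstein families of Fano varieties. The K-semistable Fano varieties of given dimension and volume form an algebraic stack $\MM$ of finite type with a good moduli space $q\colon\MM\to M$. The closed points of $\MM$ are the K-polystable varieties.
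\end{theorem}

In particular, the map $q$ is closed, and every fiber of $q$ over a closed point contains a unique closed point, to which all points of that fiber specialize.

\subsection{Invariant theory}
\begin{proposition}\label{prop:GIT}
Let $R$ be an irreducible representation of $\SL_N$.
\begin{enumerate}
\item If $\dim R>N^2-1$, then a general point of $\PP(R)$ is GIT-stable.
\item If the stabilizer of a nonzero vector $f\in R$ acts irreducibly on $\CC^N$, then $[f]$ is GIT-semistable.
\end{enumerate}
\end{proposition}
\begin{proof}
In~(1), a general vector has finite stabilizer by \cite{AVE}, and therefore has closed orbit by \cite{Popov}. For~(2), the stabilizer of a nonzero unstable vector lies in a proper parabolic subgroup by \cite{Kempf}.
\end{proof}

\subsection{Grassmannians}
Put $Y=\Gr(r,N)$. By duality, we assume from now on that $2\le r\le N/2$. Let $\UU$ and $\mathcal Q$ be the tautological subbundle and quotient bundle. We have $T_Y=\UU^\vee\otimes\mathcal Q$, $H^0(Y,T_Y)=\mathfrak{sl}_N$, and $H^1(Y,T_Y)=0$.

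\begin{lemma}\label{lem:bott}
Let $1\le d\le N-r-1$ and $X\in|\OO(d)|$. Then restriction gives an isomorphism $\mathfrak{sl}_N\simeq H^0(X,T_Y|_X)$, and $H^1(X,T_Y|_X)=0$.
\end{lemma}
\begin{proof}
The homogeneous bundle $T_Y(-d)$ has weight
\[
 (1-d,-d,\ldots,-d\mid0,\ldots,0,-1),
\]
with blocks of lengths $r$ and $N-r$. Add $(N,N-1,\ldots,1)$. The $r$th entry becomes $N-r+1-d$, and the second block contains every integer from $2$ to $N-r$. Thus two entries coincide, and $T_Y(-d)$ has no cohomology by Bott's theorem \cite{Bott}. Now use the exact sequence $0\to T_Y(-d)\to T_Y\to T_Y|_X\to0$.
\end{proof}

\section{The discriminant hypersurface}\label{sec:discriminant}
In this section, we bound the log discrepancy and the expected vanishing order of an invariant valuation on $D$. We treat the two kinds of forms together, using the notation of Table~\ref{tab:constants}.

\begin{table}[ht]
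\centering
\begin{tabular}{lcccc}
\toprule
$\omega$ & $G$ & $e$ & $d$ & $a$\\
\midrule
symmetric & $\mathrm O_N$ & $1$ & $2$ & $1$\\
alternating & $\Sp_N$ & $2$ & $1$ & $4$\\
\bottomrule
\end{tabular}
\par\vspace{2pt}
\caption{Groups and constants}\label{tab:constants}
\end{table}

Write $r=es$ and $N=em$. The hypotheses of Theorem~\ref{thm:discriminant} say that
\begin{equation}\label{eq:range}
 2\le s\le m/2.
\end{equation}
By the \emph{discriminant} of a symmetric or alternating matrix we mean its determinant or its Pfaffian, respectively. Put $L=\OO(d)$. The discriminant of $\omega|_\UU$ is a section $\Delta_0\in H^0(Y,L)$, and $D=(\Delta_0=0)$.

\subsection{A log resolution}
For $1\le j\le s$, let $Z_j\subset Y$ be the locus where $\omega|_\UU$ has corank at least $ej$. Thus $Z_1=D$. Let $\pi\colon\widetilde Y\to Y$ be obtained by blowing up $Z_s$ and then the strict transforms of $Z_{s-1},\ldots,Z_2$. Let $E_1$ be the strict transform of $D$, and for $j\ge2$ let $E_j$ be the strict transform of the exceptional divisor over $Z_j$. This is the classical construction of complete quadrics and complete skew forms, see \cite{Thaddeus}. Put $\widetilde D=E_1$ and $F_j=E_j|_{\widetilde D}$ for $j\ge2$.

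Let $J=(1)$ in the symmetric case and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the alternating case.

\begin{lemma}\label{lem:resolution}
The following hold.
\begin{enumerate}
\item The variety $\widetilde Y$ is smooth, and $E_1+\cdots+E_s$ has simple normal crossings. Locally on $\widetilde Y$, the bundle $\pi^*\UU$ has a basis in which $\omega$ has the block diagonal matrix
\begin{equation}\label{eq:diagonal}
 \operatorname{diag}(h_1J,\ldots,h_sJ),\qquad h_i=(\text{unit})\cdot t_it_{i+1}\cdots t_s,
\end{equation}
where $t_j$ is a local equation of $E_j$.
\item The hypersurface $D$ is a Fano variety with canonical Gorenstein singularities, and
\begin{equation}\label{eq:anticanonical}
 -K_D\sim_\QQ\frac{am-2}{2}\,L|_D.
\end{equation}
\item For every divisorial valuation $v$ over $D$, we have
\begin{equation}\label{eq:A}
 A_D(v)\ge\sum_{j=2}^s a\binom j2\,v(F_j).
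\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The map sending an $r$-tuple of linearly independent vectors to its Gram matrix is a smooth morphism to the space of symmetric or alternating matrices, because $\omega$ is nondegenerate. We may therefore compute with a generic matrix of size $es$. After the origin is blown up, the form is $t_s$ times a nowhere vanishing form. Locally, the latter has a unimodular orthogonal summand of rank $e$. The complementary summand is a form of size $e(s-1)$ whose independent entries, together with $t_s$, are part of a local coordinate system. Induction on $s$ gives~(1).

The same description shows that $Z_j\setminus Z_{j+1}$ is smooth of codimension
\[
 c_j=j+a\binom j2,
\]
where $Z_{s+1}=\varnothing$. Hence $D$ is a reduced hypersurface that is smooth outside a subset of codimension $a+1\ge2$. It is therefore normal and Gorenstein. Being ample, it is connected, hence irreducible. Since $N/d=am/2$, adjunction gives \eqref{eq:anticanonical}.

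We have $K_{\widetilde Y}=\pi^*K_Y+\sum_j(c_j-1)E_j$, and \eqref{eq:diagonal} gives $\pi^*D=\sum_j jE_j$. By adjunction,
\[
 K_{\widetilde D}+\sum_{j=2}^sF_j=(\pi|_{\widetilde D})^*K_D+\sum_{j=2}^s a\binom j2F_j.
\]
Thus $D$ is canonical, which proves~(2). The pair $(\widetilde D,\sum_jF_j)$ is log canonical, so this equality also gives~(3).
\end{proof}

\subsection{Bordered discriminants}
Let $1\le j\le s$. An \emph{isotropic frame} of length $ej$ is a tuple $w=(w_1,\ldots,w_{ej})$ of linearly independent vectors spanning an isotropic subspace. By Witt's theorem, the group $G$ acts transitively on such frames.

For a basis $u_1,\ldots,u_r$ of a subspace $U\in Y$, let $\Delta_w$ be the discriminant of the Gram matrix of $u_1,\ldots,u_r,w_1,\ldots,w_{ej}$. A change of basis of $U$ multiplies $\Delta_w$ by the $d$th power of its determinant, so $\Delta_w\in H^0(Y,L)$. Suppose that the Gram matrix of the $u_i$ is $\operatorname{diag}(h_1J,\ldots,h_sJ)$, and put $C=(\omega(u_i,w_l))$. Divide the rows of $C$ into $s$ consecutive blocks of size $e$. Then
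\begin{equation}\label{eq:bordered}
 \Delta_w=\sum_{\substack{I\subseteq\{1,\ldots,s\}\\|I|=j}}\pm(\det C_I)^d\prod_{i\notin I}h_i,
\end{equation}
where $C_I$ is the square matrix formed by the blocks indexed by $I$. When all $h_i$ are nonzero, this follows by taking the Schur complement and applying the Cauchy--Binet formula for determinants or Pfaffians. Both sides are polynomials, so the formula holds in general.

\begin{lemma}\label{lem:dual}
Let $\kappa\supseteq\CC$ be an algebraically closed field, and let $U\subset\kappa^N$ be a subspace of dimension $r$. Then there is an isotropic subspace $W\subset\kappa^N$ of dimension $r$ such that $\omega\colon U\times W\to\kappa$ is a perfect pairing.
\end{lemma}
\begin{proof}
Write $U=U_0\oplus U_1$, where $U_0$ is the radical of $\omega|_U$. Choose an isotropic subspace $W_0\subset U_1^\perp$ paired perfectly with $U_0$. The space $U\oplus W_0$ is nondegenerate, and its orthogonal complement has dimension $N-r-\dim U_0\ge\dim U_1$. Hence there is a linear embedding $\theta$ of $U_1$ into this complement with $\theta^*\omega=-\omega$. Take $W=W_0\oplus\{u+\theta(u)\colon u\in U_1\}$.
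\end{proof}

\begin{lemma}\label{lem:order}
Let $w$ be an isotropic frame of length $ej$, where $1\le j\le s$. Then $\Delta_w|_D\ne0$. If $v$ is a $G$-invariant divisorial valuation over $D$, then
\begin{equation}\label{eq:order}
 v(\Delta_w)\le\sum_{i=j+1}^s\alpha_i,\qquad\text{where }\alpha_i=\sum_{l=i}^sv(F_l).
\end{equation}
\end{lemma}
\begin{proof}
First let $v$ be any divisorial valuation over $D$, and let $\kappa$ be an algebraic closure of its residue field. Choose a basis $u_1,\ldots,u_r$ as in \eqref{eq:diagonal} near the generic point of the center of $v$ on $\widetilde D$. On $\widetilde D$, we have $h_1=0$ and $v(h_i)=\alpha_i$ for $i\ge2$, with $\alpha_2\ge\cdots\ge\alpha_s$. By \eqref{eq:bordered}, the quotient $\Delta_w/(h_{j+1}\cdots h_s)$ belongs to the valuation ring. Its residue is
\[
 P(w)=\sum_{|I|=j}\gamma_I(\det\overline C_I)^d,\qquad \overline C=(\omega(\overline u_i,w_l)),
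\]
where the $\gamma_I\in\kappa$ do not depend on $w$ and $\gamma_{\{1,\ldots,j\}}=\pm1$.

The reductions $\overline u_1,\ldots,\overline u_r\in\kappa^N$ are linearly independent. By Lemma~\ref{lem:dual}, there is an isotropic frame $w$ over $\kappa$ with $\omega(\overline u_i,w_l)=\delta_{il}$. For this frame, $P(w)=\pm1$. The variety of isotropic frames is defined over $\CC$, so its $\CC$-points are Zariski dense in its base change to $\kappa$. Thus $P(w)\ne0$ for some isotropic frame $w$ over $\CC$. For this frame, $\Delta_w|_D\ne0$ and \eqref{eq:order} holds.

Since $G$ is transitive on isotropic frames, we have $\Delta_w|_D\ne0$ for every $w$. If $v$ is $G$-invariant, then $v(\Delta_w)$ is independent of $w$, so \eqref{eq:order} also holds for every $w$.
\end{proof}

\subsection{The section ring}
The complement $Y\setminus D$ is the symmetric space
\[
 \SO_N/\mathrm S(\mathrm O_r\times\mathrm O_{N-r})\quad\text{or}\quad\Sp_N/(\Sp_r\times\Sp_{N-r}).
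\]
By the Cartan--Helgason theorem \cite[\S12.3]{GW}, its coordinate ring is a sum of pairwise nonisomorphic irreducible $G$-modules
\begin{equation}\label{eq:helgason}
 \CC[Y\setminus D]=\bigoplus_{\mu_1\ge\cdots\ge\mu_s\ge0}V_\mu,
\end{equation}
indexed by integer sequences $\mu$. The highest weight of $V_\mu$ is $\sum_i2\mu_i\eps_i$ in the symmetric case and $\sum_i\mu_i(\eps_{2i-1}+\eps_{2i})$ in the alternating case. The module $V_\mu$ stays irreducible under the identity component of $G$, except when $\omega$ is symmetric, $N=2r$, and $\mu_s>0$. In that case it is the sum of two $\SO_N$-modules of equal dimension, whose highest weights differ in the sign of the last coordinate.

Fix an isotropic frame $(w_1,\ldots,w_r)$ adapted to a Borel subgroup, and put $\Delta_j=\Delta_{(w_1,\ldots,w_{ej})}$. This section is semi-invariant under the Borel subgroup, of weight $d(\eps_1+\cdots+\eps_{ej})$. Setting $\mu_{s+1}=0$, we see that
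\[
 \prod_{j=1}^s(\Delta_j/\Delta_0)^{\mu_j-\mu_{j+1}}
\]
is a highest weight vector of $V_\mu$. By Lemma~\ref{lem:order}, it has a pole of order exactly $\mu_1$ along $D$. Thus $H^0(Y,kL)$ is the sum of the $V_\mu$ with $\mu_1\le k$. Since $H^1(Y,(k-1)L)=0$, we obtain
\begin{equation}\label{eq:sections}
 H^0(D,kL)=\bigoplus_{k=\mu_1\ge\mu_2\ge\cdots\ge\mu_s\ge0}V_\mu.
\end{equation}

Consider the simplex
\[
 \Sigma=\{(x_1,\ldots,x_s)\colon1=x_1\ge x_2\ge\cdots\ge x_s\ge0\}
\]
with the density
\begin{equation}\label{eq:density}
 \rho(x)=\prod_{1\le i<l\le s}(x_i^2-x_l^2)^a\prod_{i=1}^sx_i^b,\qquad b=a(m-2s)+a-1.
\end{equation}
For a function $f$ on $\Sigma$, let $\langle f\rangle$ be its mean with respect to $\rho\,dx_2\cdots dx_s$. Put
\[
 \sigma_j=\sum_{i=1}^j(1-x_i).
\]

\begin{proposition}\label{prop:S}
Let $v$ be a $G$-invariant divisorial valuation over $D$. Then
\[
 S_L(v)\le\sum_{j=2}^s\langle\sigma_j\rangle\,v(F_j).
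\]
\end{proposition}
\begin{proof}
The filtration defined by $v$ on \eqref{eq:sections} consists of $G$-submodules. The decomposition is multiplicity-free, so every term of the filtration is a sum of some of the $V_\mu$. Thus $v$ is constant on each $V_\mu\setminus\{0\}$, and a union of bases of the $V_\mu$ is compatible with the filtration. Since $V_\mu$ contains $\prod_{j\ge1}\Delta_j^{\mu_j-\mu_{j+1}}$, Lemma~\ref{lem:order} bounds the value of $v$ on $V_\mu\setminus\{0\}$ by
\[
 \sum_{j=1}^s(\mu_j-\mu_{j+1})\sum_{i>j}\alpha_i
 =\sum_{i=2}^s(k-\mu_i)\alpha_i
 =k\sum_{j=2}^s\sigma_j(\mu/k)\,v(F_j).
\]

We next apply the Weyl dimension formula. For each $i<l$, there are $a$ positive roots whose pairing with the highest weight is proportional to $\mu_i-\mu_l$, and $a$ for which it is proportional to $\mu_i+\mu_l$. The number for which it is a nonzero multiple of $\mu_i$ is $N-2r$ in the symmetric case and $2(N-2r)+3$ in the alternating case. Both numbers equal $b$. Therefore
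\[
 \dim V_\mu=c\,k^p\rho(\mu/k)+O(k^{p-1}),\qquad p=as(s-1)+bs,
\]
for a constant $c>0$, uniformly over the sequences $\mu$ in \eqref{eq:sections} with $\mu_s>0$. There are $O(k^{s-2})$ sequences with $\mu_s=0$, each giving a module of dimension $O(k^p)$, so they do not affect the limit. The sums defining $S_L(v)$ are thus bounded by Riemann sums converging to the stated expression.
\end{proof}

\section{A moment estimate}\label{sec:integral}
In this section, we bound the means $\langle\sigma_j\rangle$. The argument adapts the integration by parts in Aomoto's proof of the Selberg integral formula \cite{Aomoto}. Here we move only the variables $x_2,\ldots,x_j$, and we obtain an inequality instead of an identity.

\begin{lemma}\label{lem:parts}
For $2\le j\le s$, we have
\[
 \bigl(a(m-j)+1\bigr)\langle\sigma_j\rangle\le j-1+a\binom j2.
\]
\end{lemma}
\begin{proof}
Consider the vector field $\xi=\sum_{i=2}^jx_i(1-x_i)\,\partial/\partial x_i$ on $\Sigma$. The density $\rho$ vanishes on the facets $x_i=x_{i+1}$, and $\xi$ is tangent to the remaining facet $x_s=0$. The divergence theorem, applied to the polynomial field $\rho\xi$, gives
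\begin{equation}\label{eq:divergence}
 \langle\operatorname{div}\xi+\xi(\log\rho)\rangle=0.
\end{equation}
We bound the integrand from below on the interior of $\Sigma$. First,
\begin{equation}\label{eq:term1}
 \operatorname{div}\xi=2\sigma_j-(j-1),\qquad
 \xi\Bigl(\log\prod_ix_i^b\Bigr)=b\sigma_j.
\end{equation}
For $i\le j<l$, we have
\begin{equation}\label{eq:term2}
 \xi\bigl(\log(x_i^2-x_l^2)\bigr)=\frac{2x_i^2(1-x_i)}{x_i^2-x_l^2}\ge2(1-x_i).
\end{equation}
For $i<l\le j$, we have
\begin{equation}\label{eq:term3}
\begin{aligned}
 \xi\bigl(\log(x_i^2-x_l^2)\bigr)
 &=2-\frac{2(x_i^2+x_ix_l+x_l^2)}{x_i+x_l}\\
 &=2-x_i-x_l-\frac{x_i^2+x_l^2}{x_i+x_l}
 \ge(1-x_i)+(1-x_l)-1.
\end{aligned}
\end{equation}
These formulas include the case $i=1$, because $x_1(1-x_1)=0$. The factors with $j<i<l$ are annihilated by $\xi$.

Summing \eqref{eq:term2} and \eqref{eq:term3} over all pairs, multiplying by $a$, and adding \eqref{eq:term1}, we obtain
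\[
 \operatorname{div}\xi+\xi(\log\rho)
 \ge\bigl(2+b+2a(s-j)+a(j-1)\bigr)\sigma_j-(j-1)-a\binom j2.
\]
By \eqref{eq:density}, the coefficient of $\sigma_j$ is $a(m-j)+1$. The lemma follows from \eqref{eq:divergence}.
\end{proof}

\begin{proposition}\label{prop:integral}
For $2\le j\le s$, we have
\[
 \frac{am-2}{2}\,\langle\sigma_j\rangle<a\binom j2.
\]
\end{proposition}
\begin{proof}
Lemma~\ref{lem:parts} gives
\[
 \langle\sigma_j\rangle\le\frac{(j-1)(aj+2)}{2(am-aj+1)}.
\]
It therefore suffices to show that $(am-2)(aj+2)<2aj(am-aj+1)$. The difference of the two sides is
\[
 2aj(am-aj+1)-(am-2)(aj+2)=a(aj-2)(m-2j)+4.
\]
This is positive, since $aj\ge2$ and $m\ge2j$ by \eqref{eq:range}.
\end{proof}

\section{General hypersurfaces}\label{sec:general}
In this section, we pass from one K-polystable hypersurface to a general one and prove the results stated in Section~\ref{sec:intro}.

\subsection{Deformation of a K-polystable hypersurface}

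\begin{proposition}\label{prop:deformation}
Let $1\le d\le N-r-1$. Assume that
\begin{enumerate}
\item $h^0(Y,\OO(d))>N^2-1$, and
\item some $X_0\in|\OO(d)|$ is a K-polystable Fano variety and is GIT-semistable for $\SL_N$.
\end{enumerate}
Then a general element of $|\OO(d)|$ is K-stable.
\end{proposition}
\begin{proof}
Let $B\subseteq|\OO(d)|$ be the set of GIT-semistable elements that are K-semistable Fano varieties. It is an $\SL_N$-invariant open subset by Theorem~\ref{thm:moduli}, and it contains $X_0$. The universal hypersurface is Gorenstein over $B$ and defines a morphism $\varphi\colon B\to\MM$.

\smallskip\noindent\textbf{Step 1. The fibers of $\varphi$.}
Let $X\in B$. Since $H^1(Y,\OO_Y)=0$, the tangent space to $B$ at $X$ is $H^0(X,\OO_X(d))$. The conormal sequence of $X$ and Lemma~\ref{lem:bott} give an exact sequence
\begin{equation}\label{eq:KS}
 0\longrightarrow H^0(X,T_X)\longrightarrow\mathfrak{sl}_N\longrightarrow H^0(X,\OO_X(d))
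 \longrightarrow\Ext^1(\Omega_X,\OO_X)\longrightarrow0.
\end{equation}
As $X$ is Gorenstein, all its deformations are $\QQ$-Gorenstein, so the last term is the tangent space to $\MM$ at $[X]$. The variety $B$ is smooth and the Kodaira--Spencer map is surjective. Hence $\varphi$ is smooth, and in particular open.

Put $B_X=\{X'\in B\colon X'\simeq X\}$. This is the preimage of the residual gerbe of $[X]$, so it is smooth and locally closed. Its tangent space at any point is the kernel of the Kodaira--Spencer map. By \eqref{eq:KS}, this is the tangent space to the $\SL_N$-orbit. Thus every orbit in $B_X$ is open, $B_X$ is a finite union of orbits, and
\begin{equation}\label{eq:dimension}
 \dim B_X+\dim\Aut(X)=N^2-1.
\end{equation}

\smallskip\noindent\textbf{Step 2. For general $X$, every point of $B_X$ is GIT-stable.}
Let $Z\subset B$ be the locus of points that are not GIT-stable. By Proposition~\ref{prop:GIT}(1), we have $\dim Z<\dim B$. The scheme $I=Z\times_\MM B$ parametrizes isomorphisms $X_1\simeq X_2$ with $X_1\in Z$ and $X_2\in B$. By \eqref{eq:dimension}, we have $\dim I\le\dim Z+N^2-1$.

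The group $\SL_N$ acts on $I$ by moving $X_1$, and this action preserves the fibers of the second projection $I\to B$. The stabilizers are finite, since Lemma~\ref{lem:bott} shows that no nonzero element of $\mathfrak{sl}_N$ vanishes along $X_1$. Hence the image of $I\to B$ has dimension at most $\dim Z$. A general $X$ lies outside this image.

\smallskip\noindent\textbf{Step 3. The K-polystable degeneration.}
The complement of $\varphi(B)$ is closed in $\MM$, so its image $M'\subset M$ is closed. Every point in the fiber of $q$ through $[X_0]$ specializes to $[X_0]$ and hence belongs to the open set $\varphi(B)$. Therefore $q([X_0])\notin M'$. Since $B$ is irreducible, we have $q([X])\notin M'$ for general $X\in B$.

Fix such an $X$ that also satisfies the conclusion of Step~2. The K-polystable point to which $[X]$ specializes is then $[X']$ for some $X'\in B$. As $\varphi$ is open, the point $X'$ lies in the closure of $B_X$. By Steps~1 and~2, the set $B_X$ is a finite union of GIT-stable orbits, so it is closed in the GIT-semistable locus. Thus $X'\simeq X$, and $X$ is K-polystable. Finally, $\dim B_X=N^2-1$, so $\Aut(X)$ is finite by \eqref{eq:dimension}. Hence $X$ is K-stable.
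\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:discriminant}]
By Lemma~\ref{lem:resolution}, the variety $D$ is Fano with canonical Gorenstein singularities. Let $v$ be a $G$-invariant divisorial valuation over $D$. If $v(F_j)>0$ for some $j$, then \eqref{eq:anticanonical}, Propositions~\ref{prop:S} and~\ref{prop:integral}, and \eqref{eq:A} give
\[
 S_{-K_D}(v)\le\frac{am-2}{2}\sum_{j=2}^s\langle\sigma_j\rangle\,v(F_j)
 <\sum_{j=2}^sa\binom j2\,v(F_j)\le A_D(v).
\]
If all $v(F_j)$ vanish, the first of these inequalities gives $S_{-K_D}(v)\le0<A_D(v)$. Now apply Theorem~\ref{thm:zhuang}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:quadric} and~\ref{thm:hyperplane}]
The hypotheses of both theorems are preserved when $r$ is replaced by $N-r$, so we may assume that $r\le N/2$. A smooth quadric section of $\Gr(2,4)$ is K\"ahler--Einstein by \cite{AGP} and has finite automorphism group, so it is K-stable. In all other cases, we have $N-r\ge3$, and hence $d\le N-r-1$ for $d\in\{1,2\}$.

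We check the assumptions of Proposition~\ref{prop:deformation}. For $d=2$, the Weyl dimension formula gives
\[
 h^0(Y,\OO(2))=\frac1{N+2}\binom Nr\binom{N+2}{r+1}
 \ge\frac1{N+2}\binom N2\binom{N+2}3=\frac{N^2(N^2-1)}{12}>N^2-1.
\]
For $d=1$, we have $r\ge4$ and $N\ge8$, so $h^0(Y,\OO(1))\ge\binom N4>N^2-1$.

Take $X_0=D$, with $\omega$ symmetric for $d=2$ and alternating for $d=1$. It is K-polystable by Theorem~\ref{thm:discriminant}. Its equation $\Delta_0$ is fixed by $\SO_N$ or $\Sp_N$, which acts irreducibly on $\CC^N$. Thus $D$ is GIT-semistable by Proposition~\ref{prop:GIT}(2), and Proposition~\ref{prop:deformation} applies. A general hypersurface is smooth, so it carries a K\"ahler--Einstein metric by \cite{CDS,Tian}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Put $n=\dim Y$, $L=\OO(2)$, and $\iota=N/2$. By Theorem~\ref{thm:quadric}, a general $X\in|L|$ is smooth and K-stable. We claim that
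\begin{equation}\label{eq:pair}
 A_Y(v)-\tfrac12v(X)>(\iota-\tfrac12)S_L(v)
\end{equation}
for every $v=\ord_E$, where $E$ is a prime divisor over $Y$.

The homogeneous variety $Y$ is K\"ahler--Einstein, so
\begin{equation}\label{eq:ambient}
 A_Y(v)\ge\iota S_L(v).
\end{equation}
This gives \eqref{eq:pair} if $v(X)=0$. For $v=\ord_X$, we have $S_L(v)=1/(n+1)$, and \eqref{eq:pair} follows from $n\ge N$.

In the remaining case, the center of $v$ lies in $X$ and $A_Y(v)>v(X)$. Since $-K_X\sim_\QQ(\iota-1)L|_X$ and $X$ is K-stable, there is $\lambda>\iota-1$ such that $A_X\ge\lambda S_{L|_X}$. We use the adjunction method of Abban and Zhuang \cite{AZ}. Choose a basis of $H^0(Y,kL)$ compatible with both $v$ and $\ord_X$. The corresponding basis type divisor is $\eta_kX+R_k$, where $X\not\subset\operatorname{Supp}R_k$ and $\eta_k\to1/(n+1)$. The restriction $R_k|_X$ is a weighted sum of basis type divisors for the spaces $H^0(X,lL)$ with $1\le l\le k$. The total weight tends to $n/(n+1)$, and the weight of each fixed $l$ tends to zero. Applying inversion of adjunction and letting $k\to\infty$, we get
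\[
 A_Y(v)-v(X)\ge\frac{\lambda}{n}\bigl((n+1)S_L(v)-v(X)\bigr).
\]
The left-hand side is positive, so the inequality is strict when $\lambda$ is replaced by $\iota-1$. Equivalently,
\[
 A_Y(v)-c_0v(X)>(\iota-c_0)S_L(v),\qquad c_0=1-\frac{\iota-1}{n}>\frac12.
\]
A convex combination with \eqref{eq:ambient} proves \eqref{eq:pair}.

Let $f\colon Y'\to Y$ be the double cover branched along $X$. Then $Y'$ is smooth and $K_{Y'}=f^*(K_Y+\tfrac12X)$. By the valuative criterion, \eqref{eq:pair} means that the pair $(Y,\tfrac12X)$ is K-stable. K-polystability is preserved under crepant finite Galois covers \cite{LZ,Zhuang}. Thus $Y'$ is K-polystable, and it carries a K\"ahler--Einstein metric.
\end{proof}

\end{document}
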